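\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ue}{U_\ee}
\newcommand{\We}{W_\ee}
\newcommand{\de}{\delta_\ee}
\newcommand{\ke}{\kappa_\ee}
\newcommand{\Uoqg}{U_{0,\ee,QG}}
\newcommand{\Uoosc}{U_{0,\ee,osc}}
\newcommand{\nh}[2]{\|#1\|_{\dot H^{#2}}}
\newcommand{\nli}[1]{\|#1\|_{L^\infty}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{A short proof of global existence and asymptotics for a Boussinesq-type system with large ill-prepared initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Charve's theorems on global existence and quasi-geostrophic asymptotics for the rotating, stratified Navier-Stokes system, when the oscillating part of the data has size up to $\ee^{-\delta/2}$ in $\dot H^{\frac12+\delta}$. The proof covers the whole range $0<\delta<\frac14$. Dispersion is used through a single time-weighted $L^2L^\infty$ inequality, which comes from a one-dimensional oscillatory integral. The argument also improves the convergence rates and removes the additional low-frequency assumptions.
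\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

We consider the Primitive System in $\R^3$, with Rossby number $\ee$, Froude number $\ee F$, and with viscosity and thermal diffusivity both equal to $\nu>0$:
\begin{equation}
\begin{cases}
\p_t\Ue+v_\ee\cdot\n\Ue-\nu\Delta\Ue+\frac1\ee\cA\Ue=\frac1\ee(-\n\Phi_\ee,0),\\
\div v_\ee=0,\\
{\Ue}_{|t=0}=U_{0,\ee}.
\end{cases}
\tag{$PE_\ee$}\label{PE}
\end{equation}
Here $\Ue=(v_\ee,\theta_\ee)\in\R^4$ collects the velocity and the temperature, and $\Phi_\ee$ is the geopotential. Rotation and stratification act through the skew-symmetric matrix
$$
\cA U=(-U^2,\;U^1,\;F^{-1}U^4,\;-F^{-1}U^3).
$$
Throughout the article $F>0$ is fixed and $F\neq1$. For fields with four components we write $f\cdot\n g=\sum_{i\le3}f^i\p_ig$ and $\div f=\sum_{i\le 3}\p_if^i$, so that $f\cdot\n g=\div(f\otimes g)$ when $\div f=0$. The orthogonal projector onto divergence-free fields is denoted by $\bP$.

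\subsection{Strong solutions}\label{strong}

Let $\dot E^s_T=\mathcal C([0,T];\dot H^s)\cap L^2(0,T;\dot H^{s+1})$, with
$$
\|f\|_{\dot E^s_T}^2=\sup_{t\le T}\nh{f(t)}{s}^2+\nu\int_0^T\nh{f(t)}{s+1}^2\,dt.
$$
We omit $T$ when the time interval is $\R_+$. Since $\cA$ does not contribute to $\dot H^s$ energy estimates, the Fujita-Kato theory applies to \eqref{PE} (see \cite{FK}, \cite[Chapter 5]{BCD}, and \cite[Section 1.2]{FCRF} for the present setting). We use it in the following form.
\begin{itemize}
\item A divergence-free datum in $\dot H^{\frac12}$ generates a unique maximal solution $U$, which belongs to $\dot E^{\frac12}_T$ for every $T$ less than its lifespan $T^*$.
\item If $T^*<\infty$, then $\int_0^{T^*}\nh{U}{\frac32}^2\,dt=\infty$.
\item If the datum also lies in $\dot H^s$ for some $s\in[0,1]$, then $U\in\dot E^s_T$ for every $T<T^*$.
\end{itemize}

\subsection{The limit system, the QG/osc decomposition}

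The potential vorticity and the quasi-geostrophic part of a field $U$ are
$$
\Omega(U)=\p_1U^2-\p_2U^1-F\p_3U^4,\qquad
\cQ U=(-\p_2,\p_1,0,-F\p_3)\Delta_F^{-1}\Omega(U),
$$
where $\Delta_F=\p_1^2+\p_2^2+F^2\p_3^2$. In Fourier variables, $\cQ$ is the orthogonal projector onto the line spanned by
$$
q(\xi)=(-\xi_2,\xi_1,0,-F\xi_3).
$$
We call $U$ \emph{quasi-geostrophic} if $U=\cQ U$, and \emph{oscillating} if $U=(\bP-\cQ)U$. The initial data split accordingly as $U_{0,\ee}=\Uoqg+\Uoosc$. The limit of \eqref{PE} as $\ee\to0$ is the quasi-geostrophic system (see \cite{Chemin,FC2})
\begin{equation}
\p_tV-\nu\Delta V+\cQ(V\cdot\n V)=0,\qquad V=\cQ V,\qquad V_{|t=0}=V_0.
\tag{$QG$}\label{QG}
\end{equation}
The three statements of Section \ref{strong} hold for this system too.

The general strategy for such limits is due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. One subtracts the limit flow and a linear wave from the solution, and estimates the remainder using the dispersion of the wave. Charve adapted it to \eqref{PE} in \cite{FC2}. Iwabuchi, Mahalov and Takada \cite{IMT} obtained global solutions for oscillating data of size $c\,\ee^{-\delta/2}$ in $\dot H^{\frac12+\delta}$, with $\delta\le\frac18$ and a small quasi-geostrophic part. For large quasi-geostrophic parts, Charve proved global existence and convergence rates in \cite{FCPAA}. He then reached the size $c\,\ee^{-\delta/2}$ and the range $\delta<\frac14$ in \cite{FC}, whose two main theorems are the subject of this article.

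The proof in \cite{FC} establishes a family of Strichartz estimates in Chemin-Lerner spaces. It uses the eigenvalues of the Hessian of the phase, Littman's theorem, Riesz-Thorin interpolation and the Hardy-Littlewood-Sobolev inequality. The nonlinear terms are treated through the singular integral form of $|D|^s$ and Besov bounds on a bilinear remainder, and the resulting energy inequality involves six different Strichartz norms. Charve later simplified the nonlinear estimates in \cite{FCRF}, but that proof is limited to $\delta\le\frac16$ and gives a weaker rate in $L^2L^\infty$. His recent work \cite{FCMHD} on rotating fluids and MHD in the range $\delta<\frac14$ again uses the bilinear remainder. For the linear part, Gentil and Tabary \cite{GT} derived an $L^6_{t,x}$ estimate from the Tomas-Stein theorem.

\subsection{Statement of the results}

From now on we fix $\delta\in\,]0,\frac14[$, $C_0\ge1$ and $\alpha_0>0$, and we set
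$$
\sigma=\tfrac12+\delta .
$$
Unless otherwise stated, constants $C$ depend only on $F,\nu,\delta,C_0$.

We keep the decomposition used in \cite{FCPAA,FC}. Given the solution $V$ of \eqref{QG} (denoted there by $\widetilde U_{QG}$), let $G=(\bP-\cQ)(V\cdot\n V)$, and let $\We$ solve
\begin{equation}\label{We}
\p_t\We-\nu\Delta\We+\tfrac1\ee\bP\cA\We=-G,\qquad {\We}_{|t=0}=\Uoosc .
\end{equation}
Since $\cA q(\xi)=-(\xi,0)$, we have $\bP\cA V=0$. Hence the remainder $\de=\Ue-V-\We$ satisfies
\begin{equation}\label{de}
\begin{cases}
\p_t\de-\nu\Delta\de+\frac1\ee\bP\cA\de=-\bP\div(\Ue\otimes\Ue-V\otimes V),\\
{\de}_{|t=0}=\Uoqg-V_0 .
\end{cases}
\end{equation}
The following fact about the limit system is known \cite{FC2,FCPAA}. We include a short proof in the appendix.

\begin{thm}\label{Th1}
If $V_0$ is quasi-geostrophic and $\|V_0\|_{H^\sigma}\le C_0$, then the solution of \eqref{QG} is global, and
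$$
\|V\|_{\dot E^0}+\|V\|_{\dot E^\sigma}+\|V\|_{L^2L^\infty}+\|G\|_{L^1H^\sigma}\le C .
$$
\end{thm}

The two main results concern divergence-free data such that, for some quasi-geostrophic $V_0$,
\begin{equation}
\|V_0\|_{H^\sigma}\le C_0,\qquad
\|\Uoqg-V_0\|_{H^\sigma}\le C_0\ee^{\alpha_0},\qquad
\Uoosc\in\dot H^{\frac12}\cap\dot H^\sigma .
\tag{$H$}\label{H}
\end{equation}

\begin{thm}\label{Th2}
Let $\gamma\in\,]0,\frac\delta2[$. There are $\ee_0,B_0>0$, depending only on $F,\nu,\delta,C_0,\alpha_0,\gamma$, with the following property. If $\ee\le\ee_0$, if \eqref{H} holds and if $\nh{\Uoosc}{\sigma}\le C_0\ee^{-\gamma}$, then \eqref{PE} has a unique global solution $\Ue\in\dot E^{\frac12}$. It belongs to $\dot E^s$ for all $s\in[\frac12,\sigma]$, and:
\begin{enumerate}
\item for all $s\in[2\delta,\frac12+\delta-2\gamma]$,
$$
\|\de\|_{\dot E^s}\le B_0\,\ee^{\min(\alpha_0,\frac\delta2-\gamma)};
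$$
\item for all $\beta\in[0,\delta-2\gamma]$,
$$
\big\||D|^\beta(\Ue-V)\big\|_{L^2L^\infty}\le B_0\,\ee^{\min(\alpha_0,\frac\delta2-\gamma-\frac\beta2)} .
$$
\end{enumerate}
\end{thm}

\begin{rem}
This contains the three points of \cite[Theorem 2]{FC}, where $\frac\delta2-\gamma$ is written $\eta_0\delta$.
\begin{enumerate}
\item The $\dot E^s$ estimates are stated there for $s\in[\frac12,\frac12+2\eta_0\delta[$, and for $|s-\frac12|\le\eta\delta$ under conditions that include $\eta<\min(2\eta_0,\frac1{2\delta}-2)$. Both ranges lie in ours. The loss of $\ee^{-\frac12(s-\frac12)}$ for $s>\frac12$ disappears.
\item Taking $\beta=\eta'\delta$, with $0<\eta'<\eta<2\eta_0$, improves the exponent $\min(\alpha_0,(\eta_0-\frac\eta2)\delta)$ of \cite{FC}. Taking $\beta=0$ gives the exponent $\min(\alpha_0,k\eta_0\delta)$ with $k=1$ instead of $k<1$.
\item We need neither the bound on $\Uoosc$ in $\dot H^{\frac12+c\delta}$ with $c<1$, nor the assumption $\Uoosc\in\dot H^{\frac12-\delta}$.
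\end{enumerate}
\end{rem}

\begin{thm}\label{Th3}
There are $\ee_0,m_0,B_0>0$, depending only on $F,\nu,\delta,C_0,\alpha_0$, with the following property. If $\ee\le\ee_0$, if \eqref{H} holds and if
$$
\nh{\Uoosc}{\sigma}\le m(\ee)\,\ee^{-\frac\delta2}\quad\mbox{with}\quad m(\ee)\le m_0,
$$
then \eqref{PE} has a unique global solution $\Ue\in\dot E^{\frac12}$, and
\begin{equation}\label{rate3}
\|\de\|_{\dot E^{\frac12}}\le B_0\max\big(\ee^{\alpha_0},\ee^{\frac\delta2},m(\ee)\big).
\end{equation}
\end{thm}

\begin{rem}\label{remTh3}
This is \cite[Theorem 3]{FC}. The term $\ee^{\delta/2}$ is not written there, because the oscillating data are understood to be large: when $m(\ee)\ee^{-\delta/2}\ge1$, the two statements coincide. Without such a convention the term cannot simply be deleted (see Section \ref{example}), and it does appear in \cite{FCRF}.
\end{rem}

The simplification comes from measuring dispersion only in $L^\infty_x$, and letting all derivatives fall on $L^2_x$. The energy estimate for \eqref{de} can be arranged so that the wave appears only through
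$$
\int_0^\infty\nli{\We}^2\,dt\qquad\mbox{and}\qquad\int_0^\infty\nli{\We}\nh{\We}{s+1}\,dt .
$$
For a free wave, we apply the Cauchy-Schwarz inequality to the second integral with opposite powers of $t$ on the two factors. The Sobolev factor is then computed by Plancherel's formula. So one time-weighted $L^2L^\infty$ inequality controls both integrals, and this inequality has a direct proof without frequency localization.

The individual tools are classical: the $TT^*$ argument as in \cite{CDGG,FC}, van der Corput's argument \cite[Chapter VIII]{Stein}, Schur's test for homogeneous kernels \cite[Chapter IX]{HLP}, and time weights as in \cite{FK}. Polar coordinates have been used before for phases of degree zero, for instance in \cite{EW} in dimension two. Besides the local theory of Section \ref{strong}, we rely only on textbook properties of Sobolev spaces.

Section \ref{Disp} contains the linear estimates. Theorem \ref{Th3} is proved in Section \ref{S3} and Theorem \ref{Th2} in Section \ref{S4}. The appendix recalls the product laws with their proof, proves Theorem \ref{Th1} and justifies Remark \ref{remTh3}.

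\section{Dispersion and Strichartz estimates}\label{Disp}

Let $S(t)$ be the semigroup generated by $\nu\Delta-\frac1\ee\bP\cA$ on divergence-free fields.

\subsection{Eigenvalues, projectors}

Fix $\xi\ne0$ and let $n=(\xi,0)/|\xi|$. The symbol of $\bP\cA\bP$ is a real skew-symmetric matrix that vanishes on the orthogonal vectors $n$ and $q(\xi)$. On the plane $\{n,q(\xi)\}^\perp$ it therefore has eigenvalues $\pm ib(\xi)$, with orthogonal eigenvectors. Its squared Hilbert-Schmidt norm is $2b^2=|\cA|_{HS}^2-2|\cA n|^2$, which gives
$$
b(\xi)=\frac{\sqrt{F^{-2}(\xi_1^2+\xi_2^2)+\xi_3^2}}{|\xi|}.
$$
Thus an oscillating field splits as $f=f_++f_-$, orthogonally in every $\dot H^s$, with
\begin{equation}\label{modes}
S(t)f=\sum_\pm e^{\nu t\Delta\pm i\frac t\ee b(D)}f_\pm,\qquad
|\widehat{S(t)f}(\xi)|=e^{-\nu t|\xi|^2}|\hat f(\xi)| ,
\end{equation}
and $S(t)f$ is again oscillating.

\subsection{A weighted Strichartz estimate}

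\begin{lem}\label{kernel}
For $\rho\in[\frac12,\frac34]$, $t>0$, $\tau\in\R$ and $x\in\R^3$, the kernel
$$
K(t,\tau,x)=\int_{\R^3}e^{ix\cdot\xi+i\tau b(\xi)-t|\xi|^2}\frac{d\xi}{|\xi|^{2\rho}}
$$
satisfies $|K(t,\tau,x)|\le Ct^{\rho-\frac32}\min(1,|\tau|^{-\frac12})$.
\end{lem}

\noindent\textbf{Proof:} By scaling we may take $t=1$. The kernel is then bounded, so we may assume $|\tau|\ge1$. Write $\xi=r\omega$ with $\omega=(\sin\phi\cos\vartheta,\sin\phi\sin\vartheta,\cos\phi)$. Then
$$
K(1,\tau,x)=\int_0^{2\pi}\!\!\int_0^\pi e^{i\tau p(\phi)}H(x\cdot\omega)\sin\phi\,d\phi\,d\vartheta,
$$
where
$$
p(\phi)=\sqrt{\cos^2\phi+F^{-2}\sin^2\phi},\qquad H(y)=\int_0^\infty e^{iry}r^{2-2\rho}e^{-r^2}dr .
$$

We first show that the amplitude has bounded variation in $\phi$, uniformly in $x$. The function $H$ is bounded. The function $r^{3-2\rho}e^{-r^2}$ vanishes at $0$ together with its derivative, and its second derivative is integrable, uniformly in $\rho$. Two integrations by parts therefore give $|H'(y)|\le C(1+y^2)^{-1}$. For fixed $x$ and $\vartheta$, the function $\phi\mapsto x\cdot\omega$ has the form $A\cos(\phi-\phi_0)$, so $[0,\pi]$ splits into at most two intervals on which it is monotone. Hence
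\begin{equation}\label{BV}
\int_0^\pi\big|\p_\phi\big(H(x\cdot\omega)\sin\phi\big)\big|\,d\phi\le2\|H'\|_{L^1}+2\nli{H}\le C .
\end{equation}

Next we bound the primitive $I(\phi)=\int_0^\phi e^{i\tau p(u)}du$ on $[0,\pi]$. Since $2pp'=(F^{-2}-1)\sin2\phi$ and $F\ne1$, we have $|p'(\phi)|\ge c\operatorname{dist}(\phi,\{0,\frac\pi2,\pi\})$. We use the trivial bound within distance $\ell=|\tau|^{-1/2}$ of these three points, and integrate by parts once on the rest:
$$
|I(\phi)|\le4\ell+\frac C{|\tau|}\Big(\frac1\ell+\int_\ell^\infty\frac{du}{u^2}\Big)\le C|\tau|^{-\frac12}.
$$
The inner integral in $K$ equals $-\int_0^\pi I(\phi)\,\p_\phi\big(H(x\cdot\omega)\sin\phi\big)d\phi$, so \eqref{BV} concludes the proof. $\blacksquare$

\begin{prop}\label{Stri}
For $\rho\in[\frac12,\frac34]$, $a\in[0,\frac12]$ and any oscillating $f\in\dot H^\rho$,
\begin{equation}\label{weighted}
\int_0^\infty t^{a+\frac12-\rho}\,\nli{S(t)f}^2\,dt\le C\ee^a\nh f\rho^2 .
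\end{equation}
\end{prop}

\noindent\textbf{Proof:} By \eqref{modes} it is enough to consider $w(t)=e^{\nu t\Delta\pm i\frac t\ee b(D)}f$ with $f$ scalar. Set $\mu=a+\frac12-\rho\in[-\frac14,\frac12]$. Let $\psi\in\mathcal C_c^\infty(]0,\infty[\times\R^3)$ and $g(t)=\|\psi(t)\|_{L^1}$. We use Plancherel's formula and the Cauchy-Schwarz inequality in $\xi$, and then expand the square:
\begin{align*}
\Big|\iint t^{\frac\mu2}w\,\overline\psi\,dx\,dt\Big|^2
&\le C\nh f\rho^2\int_{\R^3}\Big|\int_0^\infty t^{\frac\mu2}e^{-\nu t|\xi|^2\mp i\frac t\ee b(\xi)}\hat\psi(t,\xi)\,dt\Big|^2\frac{d\xi}{|\xi|^{2\rho}}\\
&\le C\nh f\rho^2\iint(tt')^{\frac\mu2}\big\|K\big(\nu(t+t'),\pm\tfrac{t'-t}\ee,\cdot\big)\big\|_{L^\infty}\,g(t)g(t')\,dt\,dt'\\
&\le C\ee^a\nh f\rho^2\iint k(t,t')\,g(t)g(t')\,dt\,dt'.
\end{align*}
The last line follows from Lemma \ref{kernel} and $\min(1,|\tau|^{-1/2})\le|\tau|^{-a}$, with
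$$
k(t,t')=(tt')^{\frac\mu2}(t+t')^{\rho-\frac32}|t-t'|^{-a}.
$$
This kernel is symmetric and homogeneous of degree $-1$. From $2g(t)g(t')\le g(t)^2\sqrt{t/t'}+g(t')^2\sqrt{t'/t}$ we get
$$
\iint k(t,t')\,g(t)g(t')\,dt\,dt'\le\|g\|_{L^2}^2\int_0^\infty k(1,u)\frac{du}{\sqrt u}.
$$
Uniformly in $\rho$ and $a$, the last integrand is $O(u^{-5/8})$ near $0$, $O(|1-u|^{-1/2})$ near $1$ and $O(u^{-11/8})$ at infinity. Taking the supremum over $\|\psi\|_{L^2L^1}\le1$ gives \eqref{weighted}. $\blacksquare$

\section{Proof of Theorem \ref{Th3}}\label{S3}

We assume \eqref{H}, and measure the size of the oscillations by
$$
\ke=\ee^{\frac\delta2}\big(1+\nh{\Uoosc}{\sigma}\big).
$$
By Theorem \ref{Th1} and the energy estimate for \eqref{We}, we have $\We\in\dot E^{\frac12}\cap\dot E^\sigma$. The quantitative information we need on $\We$ is the following.

\begin{prop}\label{PropW}
For all $\beta\in[0,\delta]$ and $s\in[2\delta,\sigma]$,
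\begin{align}
\big\||D|^\beta\We\big\|_{L^2L^\infty}&\le C\ee^{-\frac\beta2}\ke,\label{W1}\\
\int_0^\infty\nli{\We}\nh{\We}{s+1}\,dt&\le C\ee^{\frac12(\frac12-s)}\ke^2 .\label{W2}
\end{align}
\end{prop}

\noindent\textbf{Proof:} We begin with free waves. Let $f,g\in\dot H^\sigma$ be oscillating. Applying \eqref{weighted} to $|D|^\beta f$, with $\rho=\sigma-\beta$ and $a=\delta-\beta$, gives
\begin{equation}\label{free1}
\big\||D|^\beta S(t)f\big\|_{L^2L^\infty}\le C\ee^{\frac{\delta-\beta}2}\nh f\sigma .
\end{equation}
Now take $\rho=\sigma$ and $a=2\delta+\frac12-s$, which lies in $[\delta,\frac12]$. By \eqref{weighted},
$$
\int_0^\infty t^{\sigma-s}\nli{S(t)f}^2\,dt\le C\ee^{2\delta+\frac12-s}\nh f\sigma^2 .
$$
On the other hand, $1+s-\sigma\in[\frac12,1]$, and \eqref{modes} gives
$$
\int_0^\infty t^{s-\sigma}\nh{S(t)g}{s+1}^2\,dt=\frac{\Gamma(1+s-\sigma)}{(2\nu)^{1+s-\sigma}}\nh g\sigma^2 .
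$$
The two weights cancel in the Cauchy-Schwarz inequality:
\begin{equation}\label{free2}
\int_0^\infty\nli{S(t)f}\nh{S(t)g}{s+1}\,dt\le C\ee^{\delta+\frac12(\frac12-s)}\nh f\sigma\nh g\sigma .
\end{equation}

By Duhamel's formula, $\We$ is a superposition of free waves:
$$
\We(t)=\int_{[0,t]}S(t-\tau)f_\tau\,d\Lambda(\tau).
$$
Here $\Lambda$ is the Lebesgue measure on $\R_+$ plus the Dirac mass at $0$, $f_0=\Uoosc$, and $f_\tau=-G(\tau)$ for $\tau>0$. All these fields are oscillating, and $\int\nh{f_\tau}\sigma\,d\Lambda\le C\ee^{-\delta/2}\ke$ by Theorem \ref{Th1}. So \eqref{W1} follows from \eqref{free1} and Minkowski's inequality.

With $\tau_*=\max(\tau,\tau')$, the left-hand side of \eqref{W2} is at most
$$
\iint\Big(\int_{\tau_*}^\infty\nli{S(t-\tau)f_\tau}\nh{S(t-\tau')f_{\tau'}}{s+1}\,dt\Big)d\Lambda(\tau)\,d\Lambda(\tau').
$$
We bound the inner integral by \eqref{free2}, with $f=S(\tau_*-\tau)f_\tau$ and $g=S(\tau_*-\tau')f_{\tau'}$. Since $S(t)$ is a contraction on $\dot H^\sigma$, this proves \eqref{W2}. $\blacksquare$

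\medskip
The same two quantities control the multiplication by $\We$. Set
$$
N(f)^2=\nli f^2+\nli f\nh f{\frac32}.
$$

\begin{lem}\label{mult}
For all $s\in[0,\sigma]$ we have $\nh{fg}s\le CN(f)\nh gs$.
\end{lem}

\noindent\textbf{Proof:} Multiplication by $f$ has norm $A_0=\nli f$ on $L^2$. Since $2\sigma<\frac32$, the usual product law \eqref{prod2} shows that its norm on $\dot H^{2\sigma}$ is at most $CA_1$, where $A_1=\nli f+\nh f{\frac32}\ge A_0$. By interpolation with $\theta=\frac s{2\sigma}\le\frac12$, its norm on $\dot H^s$ is at most $CA_0^{1-\theta}A_1^\theta\le C\sqrt{A_0A_1}=CN(f)$. $\blacksquare$

\medskip
Theorem \ref{Th1} and Proposition \ref{PropW} (with $\beta=0$ and $s=\frac12$) give
\begin{equation}\label{N}
\int_0^\infty N(V)^2\,dt\le C,\qquad\int_0^\infty N(\We)^2\,dt\le C\ke^2 .
\end{equation}
We can now prove the estimate from which both theorems follow.

\begin{prop}\label{main}
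There is $c_0\in\,]0,1]$, depending only on $F,\nu,\delta,C_0$, such that if \eqref{H} holds and $\ee^{\alpha_0}+\ke\le c_0$, then $\Ue$ is global, belongs to $\dot E^{\frac12}\cap\dot E^\sigma$, and satisfies
\begin{equation}\label{mainest}
\|\de\|_{\dot E^s}\le C\big(\ee^{\alpha_0}+\ke+\ee^{\frac12(\frac12-s)}\ke^2\big)\qquad\mbox{for all }s\in[2\delta,\sigma].
\end{equation}
\end{prop}

\noindent\textbf{Proof:} Let $T^*$ be the lifespan of $\Ue$, and let $T<T^*$. By Section \ref{strong}, $\de\in\dot E_T^{\frac12}\cap\dot E^\sigma_T$. Since $\dot E^{\frac12}_T\subset L^8_T\dot H^{\frac34}\subset L^4_TL^4$, the right-hand side of \eqref{de} lies in $L^2_T\dot H^{-1}$. As $\de(0)\in L^2$, we also have $\de\in\dot E^0_T$. We may therefore perform the $\dot H^s$ energy estimate for every $s\in[2\delta,\sigma]$.

We write $\Ue\otimes\Ue-V\otimes V=\de\otimes\de+R+\We\otimes\We$, where
$$
R=\de\otimes(V+\We)+(V+\We)\otimes\de+V\otimes\We+\We\otimes V .
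$$
For the first term, H\"older's inequality, the Sobolev embeddings and interpolation between $\dot H^s$ and $\dot H^{s+1}$ give
\begin{align*}
|(\de\cdot\n\de\,|\,\de)_{\dot H^s}|&\le\|\n\de\|_{L^3}\|\de\|_{L^6}\nh\de{2s}\\
&\le C\nh\de{\frac32}\nh\de1\nh\de{2s}\le C\nh\de{\frac32}\nh\de s\nh\de{s+1}.
\end{align*}
For the second, Lemma \ref{mult} and the bound $\nh Vs\le C$ give
$$
|(\div R\,|\,\de)_{\dot H^s}|\le C\Big(\big(N(V)+N(\We)\big)\nh\de s+N(\We)\Big)\nh\de{s+1}.
$$
For the third, we leave the derivative on the product and use \eqref{prod1}:
$$
|(\div(\We\otimes\We)\,|\,\de)_{\dot H^s}|\le C\nli\We\nh\We{s+1}\nh\de s .
$$
By Young's inequality,
\begin{multline*}
\frac d{dt}\nh\de s^2+\nu\nh\de{s+1}^2\le C\Big(\nh\de{\frac32}^2+N(V)^2+N(\We)^2\Big)\nh\de s^2\\
+CN(\We)^2+C\nli\We\nh\We{s+1}\nh\de s .
\end{multline*}

Let $J(T)=\int_0^T\nh\de{\frac32}^2dt$, and suppose that $J(T)\le1$. Since $\ke\le1$, Gronwall's lemma together with \eqref{N} and \eqref{W2} yields
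$$
\|\de\|_{\dot E^s_T}^2\le C\Big(\ee^{2\alpha_0}+\ke^2+\ee^{\frac12(\frac12-s)}\ke^2\,\|\de\|_{\dot E^s_T}\Big).
$$
This implies \eqref{mainest} with $\dot E^s_T$ in place of $\dot E^s$.

The value $s=\frac12$ is admissible because $\delta<\frac14$. It gives $J(T)\le Cc_0^2$, which is at most $\frac12$ if $c_0$ is small enough. Since $J$ is continuous and $J(0)=0$, it follows that $J\le\frac12$ on $[0,T^*[$. The fields $V$ and $\We$ belong to $L^2(\R_+;\dot H^{\frac32})$, so the blow-up criterion gives $T^*=\infty$. Letting $T\to\infty$ proves \eqref{mainest}, and $\Ue=V+\We+\de\in\dot E^{\frac12}\cap\dot E^\sigma$. $\blacksquare$

\medskip
Under the assumptions of Theorem \ref{Th3} we have $\ke\le\ee^{\delta/2}+m(\ee)$. Take $m_0=c_0/2$, and choose $\ee_0$ such that $\ee_0^{\alpha_0}+\ee_0^{\delta/2}\le c_0/2$. Then Proposition \ref{main} applies, and \eqref{mainest} with $s=\frac12$ gives \eqref{rate3}. Uniqueness is part of the local theory. This proves Theorem \ref{Th3}. $\blacksquare$

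\section{Proof of Theorem \ref{Th2}}\label{S4}

For $\ee\le1$ we now have $\ke\le2C_0\ee^{\frac\delta2-\gamma}$. So Proposition \ref{main} applies when $\ee$ is small, and provides the global solution. If $s\le\frac12+\delta-2\gamma$, then $\ee^{\frac12(\frac12-s)}\ke\le2C_0$. Thus \eqref{mainest} becomes $\|\de\|_{\dot E^s}\le C(\ee^{\alpha_0}+\ke)$, which is point 1.

For point 2, let $h=\min(2\gamma,\delta-2\gamma)$, $s_1=2\delta+\beta$ and $s_2=\frac12+h+\beta$. Then $2\delta\le s_1<s_2\le\sigma$, and for $i=1,2$,
$$
\ee^{\frac12(\frac12-s_i)}\ke\le\ee^{-\frac{\beta+h}2}\ke\le2C_0\ee^{-\frac\beta2}.
$$
We apply the embedding \eqref{embed} to $|D|^\beta\de$, with exponents $1+2\delta$ and $\frac32+h$, and then use \eqref{mainest}. With constants that now also depend on $\gamma$, we obtain
$$
\big\||D|^\beta\de\big\|_{L^2L^\infty}\le C\big(\|\de\|_{\dot E^{s_1}}+\|\de\|_{\dot E^{s_2}}\big)\le C\big(\ee^{\alpha_0}+\ee^{-\frac\beta2}\ke\big).
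$$
Since $\Ue-V=\de+\We$, adding \eqref{W1} completes the proof. $\blacksquare$

\section{Appendix}

\subsection{Sobolev spaces and product laws}

Everything in this section is standard, see \cite[Chapters 1 and 2]{BCD}. We use the embeddings $\dot H^r\subset L^{6/(3-2r)}$ and the interpolation identity $[L^2,\dot H^r]_\theta=\dot H^{\theta r}$, for $0\le r<\frac32$. If $r_1<\frac32<r_2$ and $\frac32=(1-\theta)r_1+\theta r_2$, then splitting $\int|\hat f|$ at a suitable radius gives
\begin{equation}\label{embed}
\nli f\le C_{r_1,r_2}\nh f{r_1}^{1-\theta}\nh f{r_2}^\theta .
\end{equation}
We also use two product laws:
\begin{align}
\nh{fg}r&\le C\big(\nli f\nh gr+\nh fr\nli g\big),&&\tfrac12\le r\le2,\label{prod1}\\
\nh{fg}r&\le C_r\big(\nli f+\nh f{\frac32}\big)\nh gr,&&\tfrac12\le r<\tfrac32.\label{prod2}
\end{align}
For completeness we recall their proof. With the usual dyadic blocks $\dot\Delta_j=\dot S_{j+1}-\dot S_j$, we have $fg=\sum_j(\dot S_jf\,\dot\Delta_jg+\dot\Delta_jf\,\dot S_{j+1}g)$. The $j$-th term has its spectrum in a ball of radius $C2^j$. Since $r\ge\frac12$, it follows that
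$$
\nh{fg}r^2\le C\sum_j2^{2jr}\Big(\nli f^2\|\dot\Delta_jg\|_{L^2}^2+\|\dot\Delta_jf\|_{L^2}^2\nli{\dot S_{j+1}g}^2\Big).
$$
Bounding $\nli{\dot S_{j+1}g}$ by $C\nli g$ gives \eqref{prod1}. Bounding it by $C_r2^{j(\frac32-r)}\nh gr$ gives \eqref{prod2}.

\subsection{Proof of Theorem \ref{Th1}}

As in \cite{FC2,FCPAA}, the proof rests on the $L^2$ estimates for $V$ and for its potential vorticity. Let $V$ be the maximal solution and $T^*$ its lifespan. It belongs to $\dot E^0_T\cap\dot E^\sigma_T$ for $T<T^*$, and
\begin{equation}\label{energy}
\|V(t)\|_{L^2}^2+2\nu\int_0^t\|\n V\|_{L^2}^2\,d\tau=\|V_0\|_{L^2}^2 .
\end{equation}

\emph{Short times.} By \eqref{prod1} and \eqref{embed},
$$
|(V\cdot\n V\,|\,V)_{\dot H^\sigma}|\le C\nli V\nh V\sigma\nh V{\sigma+1}\le C\nh V\sigma^{1+\delta}\nh V{\sigma+1}^{2-\delta}.
$$
So $y=\nh V\sigma^2$ satisfies $y'+\nu\nh V{\sigma+1}^2\le Cy^{1+1/\delta}$. Together with the blow-up criterion, this gives a time $T_0>0$, depending only on $\nu,\delta,C_0$, such that $T^*>T_0$ and $\|V\|_{\dot E^\sigma_{T_0}}\le C$. By \eqref{energy}, there is $t_0\in\,]0,T_0[$ with $\nh{V(t_0)}1\le C$. This regularity persists on $[t_0,T^*[$ by Section \ref{strong}.

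\emph{Large times.} Write $V=(-\p_2,\p_1,0,-F\p_3)\psi$, so that $\Omega=\Omega(V)=\Delta_F\psi$. For each $j$,
$$
\p_jV\cdot\n\p_j\psi=-\p_2\p_j\psi\,\p_1\p_j\psi+\p_1\p_j\psi\,\p_2\p_j\psi=0 .
$$
Hence $\Omega(V\cdot\n V)=V\cdot\n\Omega$. As $\Omega(\cQ U)=\Omega(U)$ for every $U$, we get $\p_t\Omega+V\cdot\n\Omega-\nu\Delta\Omega=0$. Therefore, for $t\in[t_0,T^*[$,
$$
\|\Omega(t)\|_{L^2}^2+2\nu\int_{t_0}^t\|\n\Omega\|_{L^2}^2\,d\tau=\|\Omega(t_0)\|_{L^2}^2\le C .
$$
Since $|\hat\Omega|=|q(\xi)||\hat V|$ and $|q(\xi)|$ is comparable to $|\xi|$, this bounds $V$ in $L^\infty\dot H^1\cap L^2\dot H^2$ on $[t_0,T^*[$. Interpolating with \eqref{energy}, we obtain $T^*=\infty$ and $\|V\|_{\dot E^0}+\|V\|_{\dot E^\sigma}\le C$.

Finally, \eqref{embed} and \eqref{prod1} give
$$
\nli V^2+\|G\|_{H^\sigma}\le C\big(\nh V1+\nh V{\sigma+1}\big)^2,
$$
and the integral of the right-hand side over $\R_+$ is at most $C$. $\blacksquare$

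\subsection{A remark about the rate in Theorem \ref{Th3}}\label{example}

This section is not used in the proofs above. We show that $\|\de\|_{\dot E^{1/2}}\le B_0\max(\ee^{\alpha_0},m(\ee))$ can fail if no lower bound is imposed on $m(\ee)$.

Take $U_{0,\ee}=V_0=(-\p_2,\p_1,0,-F\p_3)\psi$ with $\psi=e^{-|x|^2}$. The assumptions of Theorem \ref{Th3} then hold with $\alpha_0=9$ and $m(\ee)=\ee^9$. The third component of $G_0=G(0)$ is
$$
2\p_3\Delta^{-1}\big(\p_1^2\psi\,\p_2^2\psi-(\p_1\p_2\psi)^2\big),
$$
so $G_0\ne0$. At $t=0$, equations \eqref{We} and \eqref{de} give $\de=\p_t\de=0$ and
$$
\p_t^2\de=Z,\qquad\mbox{where } Z=\bP(G_0\cdot\n V_0+V_0\cdot\n G_0).
$$
The field $Z$ does not depend on $\ee$. It is nonzero because $(Z\,|\,V_0)_{L^2}=-\|G_0\|_{L^2}^2$.

The usual $H^k$ energy estimates bound $\Ue$, $V$ and $\We$ in $H^7$ on a fixed time interval, uniformly in $\ee$. On this interval the equations give $\|\p_t^3\de\|_{H^1}\le C\ee^{-3}$. Taylor's formula at time $t=\ee^4$ now yields
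$$
\nh{\de(\ee^4)}{\frac12}\ge\tfrac12\nh Z{\frac12}\,\ee^8-C\ee^9,
$$
which is not $O(\ee^9)$.

\end{document}
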